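\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RSC}{\mathrm{RSC}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cone}{\mathrm{cone}}
\renewcommand{\emptyset}{\varnothing}
\begin{document}
\title{Refined singularity content}
\author{Claude}
\date{Autonomous unpublished manuscript}
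\subjclass[2020]{14M25 (Primary); 14J26, 14J45, 52B20 (Secondary)}
\begin{abstract}
We refine the singularity content of a Fano polygon to an explicit cyclic list of pairs of numbers, and prove that two Fano polygons are mutation-equivalent if and only if their lists agree. We determine which lists occur in terms of triangulations of a convex polygon. This classifies all Fano polygons up to mutation, with no restriction on the singularities. We deduce a criterion for a singularity content to occur, and a description of all the mutation classes having that content. Contrary to an expectation of Kasprzyk--Nill--Prince, arbitrarily many classes can share both their singularity content and their cluster algebra.
\end{abstract}
\maketitle

\section{Introduction}
Let $P$ be a Fano polygon, and let $m_1,\ldots,m_d$ be the primitive ray generators, in cyclic order, of a regular subdivision of its inner normal fan. Set $\ell_i:=-\min_P m_i$. From the cyclic list $(\ell_1,\ldots,\ell_d)$ delete, for as long as possible, an entry equal to the sum of its two neighbours. We call what remains the \emph{height cycle} of $P$. It determines the singularity content $(n,\BB)$ of $P$ (Corollary~\ref{cor:content}). To each remaining entry we attach the number $\nu_i$ of integer solutions of an explicit quadratic equation, and we call the list of pairs $(\ell_i,\nu_i)$ the \emph{refined singularity content} of $P$. Akhtar--Kasprzyk proved that singularity content is preserved by mutation~\cite[Proposition~3.6]{AK14}. We prove that \emph{two Fano polygons are mutation-equivalent if and only if they have the same refined singularity content} (Theorem~\ref{thm:complete}).

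We also find the values of this invariant. When $\BB\neq\emptyset$, the possible vectors $(\nu_i)$ for a given height cycle correspond to the triangulations of a convex polygon with prescribed bounds on the number of triangles at each vertex, and each triangulation gives an explicit Fano polygon (Theorem~\ref{thm:classification}). Once the elements of $\BB$ are oriented, $(n,\BB)$ leaves at most $|\BB|$ explicit possibilities for the height cycle (Theorem~\ref{thm:gaps}). Together these results say exactly which singularity contents occur, and list the mutation classes for each (Corollary~\ref{cor:occurs}). Kasprzyk--Nill--Prince suggested that a mutation class is determined by its singularity content and its cluster algebra~\cite[\S3]{KNP17}. We disprove this with examples which attain the bound $|\BB|$ (Proposition~\ref{prop:KNP}).

The mutation classes with $\BB=\emptyset$, and those where $\BB$ consists of points $\frac13(1,1)$, were found in~\cite{KNP17}; we use the first of these results. For any one basket there are finitely many classes, which can be found by a search for minimal polygons~\cite{KNP17,CK17}. Some restrictions on singularity content are given in~\cite{Cav18}, and the oriented version is due to Hall~\cite{Hal24}. The idea of proving mutation-equivalence by means of Looijenga pairs and a theorem of Hacking--Keating~\cite{HK22} is taken from Lutz~\cite{Lut24}, who treats $\BB=\emptyset$. Corti~\cite{Cor23}, following Hacking, sketches a proof that mutation classes correspond to $\Q$-Gorenstein deformation classes of orbifold del Pezzo surfaces with a toric degeneration. We do not use this correspondence, but through it our results also classify those surfaces.

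\section{The height cycle of a Fano polygon}
Let $N$ be a lattice of rank two with dual lattice $M$. A Fano polygon $P\subset N_\Q$ is a convex lattice polygon with primitive vertices and with the origin in its interior. Polygons are considered up to $\mathrm{GL}_2(\Z)$, and surfaces are defined over $\C$. An edge of lattice height $\ell$ and lattice length $w=n'\ell+\rho$, where $0\leq\rho<\ell$, can be cut into $n'$ segments of length $\ell$ and one of length $\rho$. The former span \emph{elementary $T$-cones}. If $\rho\neq0$ then the latter spans the \emph{residue} of the edge, whose type is independent of the order of the segments~\cite[Proposition~2.3]{AK14}. The singularity content $(n,\BB)$ consists of the total number of elementary $T$-cones and the cyclic list of residues.

\begin{notation}\label{not:cycles}
A \emph{cycle} of length $d\geq1$ is a sequence of integers indexed by $\Z/d$. A cycle $(a_i)$ is \emph{toric} if the primitive ray generators $m_i$ of some regular complete fan, in cyclic order, satisfy $m_{i-1}+m_{i+1}=a_im_i$. The fan is then unique up to isomorphism, its toric divisors have self-intersections $-a_i$, and $\sum(3-a_i)=12$; see~\cite[\S2.5]{Ful93}.

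A \emph{height cycle} is a cycle $\ell=(\ell_i)$ of positive integers in which consecutive entries are coprime. Define integers $b_i\geq0$ and $\rho_i$ by
\begin{equation}\label{eq:division}
\ell_{i-1}+\ell_{i+1}=b_i\ell_i+\rho_i,\qquad 0\leq\rho_i<\ell_i.
\end{equation}
The entry $\ell_i$ is \emph{residual} if $\rho_i\neq0$, and \emph{removable} if $\ell_i=\ell_{i-1}+\ell_{i+1}$. A height cycle with no removable entry is \emph{reduced}.
\end{notation}

Deleting a removable entry gives a height cycle. It lowers $b$ by one at each neighbour, and it changes neither $\rho_i$ nor the classes of $\ell_{i\pm1}$ modulo $\ell_i$ at any remaining entry. The inverse operation will be called \emph{insertion}. Two removable entries are never adjacent, since each would exceed the other. Hence deletions commute, and the set of entries which survive a maximal sequence of deletions does not depend on the sequence.

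A reduced height cycle other than $(1,\ldots,1)$ has length at least two and has a residual entry. Indeed, its largest entry exceeds both neighbours by coprimality, so has $b_i\leq1$, and would be removable if $\rho_i$ were zero.

Given a Fano polygon $P$, choose a regular subdivision of its inner normal fan, with ray generators $m_i\in M$ and toric cycle $a$, and set $\ell_i:=-\min_Pm_i$. We call $(\ell,a)$ a \emph{presentation} of $P$. It determines $P$, since
\begin{equation}\label{eq:polygon}
P=\{v\in N_\Q\mid m_i(v)\geq-\ell_i\text{ for all }i\}.
\end{equation}

\begin{lemma}\label{lem:presentation}
Let $a$ be a toric cycle and let $\ell$ be a cycle of the same length. Then $(\ell,a)$ presents a Fano polygon if and only if $\ell$ is a height cycle and $a_i\leq b_i$ for all $i$. In that case the face with inner normal $m_i$ contributes $b_i-a_i$ elementary $T$-cones. It has a residue exactly when $\rho_i\neq0$, namely $\cone\{(\ell_{i-1},\ell_i),(\ell_{i-1}-\rho_i,\ell_i)\}$.
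\end{lemma}

\begin{proof}
Let $v_i\in N$ be the point where $-m_i=\ell_i$ and $-m_{i+1}=\ell_{i+1}$. It is primitive if and only if $\ell_i$ and $\ell_{i+1}$ are coprime. In the coordinates $(-m_{i-1},-m_i)$ we have $v_{i-1}=(\ell_{i-1},\ell_i)$ and $v_i=(\ell_{i-1}-w_i,\ell_i)$, where
\[
w_i:=\ell_{i-1}+\ell_{i+1}-a_i\ell_i .
\]
The piecewise linear function with values $\ell_i$ at the $m_i$ is convex if and only if every $w_i\geq0$. It is then the function $m\mapsto-\min_Pm$ for $P=\conv\{v_i\}$, and the origin is interior to $P$ if and only if every $\ell_i>0$. Finally $w_i=(b_i-a_i)\ell_i+\rho_i$ by~\eqref{eq:division}, and all the assertions follow.
\end{proof}

Subdividing the fan at $m_i+m_{i+1}$ changes $\ell$ by an insertion, and any two regular fans have a common refinement obtained by such subdivisions. So the vectors $m_i$ whose entries survive reduction depend only on $P$. The resulting reduced cycle is \emph{the height cycle of $P$}.

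\begin{cor}\label{cor:content}
The height cycle of $P$ determines its singularity content $(n,\BB)$. The basket is given by the residual entries as in Lemma~\ref{lem:presentation}. If $X_P$ is the toric surface defined by the spanning fan of $P$, then
\[
n=12-\sum_i(3-b_i),\qquad K_{X_P}^2=\sum_i\frac1{\ell_i\ell_{i+1}}.
\]
\end{cor}

\begin{proof}
These expressions are unchanged by insertion, so we may use any presentation. Then $n=\sum(b_i-a_i)$ and $\sum(3-a_i)=12$. The degree is the normalised area of the dual polygon, which is the union of the triangles $\conv\{0,m_i/\ell_i,m_{i+1}/\ell_{i+1}\}$.
\end{proof}

\begin{definition}\label{def:RSC}
Identify $M$ with $\Z^2$ and let $m\in M$ be primitive. List the primitive inner normals of the edges of $P$ anticlockwise, starting from the direction $m$, taking each once for every elementary $T$-cone on its edge. Call them $u_1,\ldots,u_n$. Let $\nu(m)\in\Z_{\geq0}\cup\{\infty\}$ be the number of $x\in\Z^n$ such that
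\begin{equation}\label{eq:nu}
\sum_\alpha x_\alpha u_\alpha=m,\qquad
\sum_\alpha x_\alpha^2-\sum_{\alpha<\beta}\det(u_\alpha,u_\beta)\,x_\alpha x_\beta=1.
\end{equation}
The \emph{refined singularity content} $\RSC(P)$ is the list of pairs $(\ell_i,\nu(m_i))$, where $\ell_i$ runs over the height cycle of $P$. It is considered up to rotation and reversal.
\end{definition}

Lemma~\ref{lem:nu} below shows that $\nu$ does not depend on the orientation of $M$, and that it is finite when $\BB\neq\emptyset$.

\section{Refined singularity content and mutation}
We recall the following from~\cite{ACGK12} and~\cite[\S2]{KNP17}. Up to isomorphism, every mutation is a composition of mutations whose factor is a primitive segment $\conv\{0,e\}$. Such a mutation exists with respect to the inner normal $m$ of an edge, where $m(e)=0$, if and only if the edge carries an elementary $T$-cone. It acts on the dual polygon by $u\mapsto u-\min\{0,u(e)\}m$.

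Choose a presentation $(\ell,a)$ in which $m=m_i$ and $-m=m_j$. The map above preserves heights and is linear on each side of the line $\Q m$. It adds $m$ to exactly one neighbour of $m_i$, and to exactly one neighbour of $m_j$. Thus the mutation fixes $\ell$, and changes $a$ only by
\begin{equation}\label{eq:mutation}
a_i\mapsto a_i+1,\qquad a_j\mapsto a_j-1.
\end{equation}

\subsection{Looijenga pairs and invariance}
A \emph{Looijenga pair} $(Y,D)$ is here a smooth projective rational surface $Y$ with an anticanonical cycle $D=\sum D_i$ of at least two smooth rational curves. A \emph{corner blow-up} blows up a node of $D$ and adds the exceptional curve to $D$. An \emph{interior blow-up} blows up a smooth point of $D$ and takes the strict transform. A \emph{toric model} is a diagram
\[
(Y,D)\longleftarrow(\widetilde Y,\widetilde D)\longrightarrow(\overline Y,\overline D),
\]
where the left map is a composition of corner blow-ups, the right map is a composition of interior blow-ups, and $\overline Y$ is toric with boundary $\overline D$. Every pair has a toric model~\cite[Proposition~1.3]{GHK15a}. A toric model can be \emph{refined} by blowing up corresponding nodes of $\widetilde D$ and $\overline D$.

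Suppose that $\overline D_i$ and $\overline D_j$ correspond to opposite rays, so that they are sections of a ruling, and that $p\in\overline D_i$ is the centre of one of the interior blow-ups. Blowing up $p$ and contracting the strict transform of its fibre gives a new toric model of the same pair. This is an \emph{elementary transformation}. Its effect on the toric cycle is~\eqref{eq:mutation}.

Call $(Y,D)$ \emph{generic} if $Y\setminus D$ contains no $(-2)$-curve. Interior blow-ups of a toric pair at very general points give a generic pair~\cite[Proposition~4.1]{GHK15b}. We need the next result only for generic pairs.

\begin{thm}[{\cite[Proposition~3.27]{HK22}}]\label{thm:HK}
Any two toric models of a Looijenga pair are connected by a sequence of refinements, their inverses, and elementary transformations.
\end{thm}

Let $\ell$ be a height cycle. A pair \emph{of type $\ell$} is a Looijenga pair whose boundary components are indexed cyclically by the entries of $\ell$, with $D_i^2=-b_i$. Corner blow-ups correspond to insertions in $\ell$. A toric model of such a pair therefore gives a height cycle, indexed by the components of $\widetilde D$, and a toric cycle $a$. Here $b_i-a_i\geq0$ is the number of interior blow-ups over $\overline D_i$. By Lemma~\ref{lem:presentation} these cycles present a Fano polygon, \emph{the polygon of the toric model}. Refinement does not change this polygon, and an elementary transformation mutates it.

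Every Fano polygon arises in this way from a generic pair: take a presentation $(\ell,a)$, and blow up $b_i-a_i$ very general points on the $i$-th divisor of the toric surface with cycle $a$. A removable entry has $D_i^2=-1$. If $\BB\neq\emptyset$ we may therefore contract boundary curves until $\ell$ is the height cycle of $P$.

The calculation of the intersection form in the following lemma is standard; compare~\cite[\S2.3]{Bou26}.

\begin{lemma}\label{lem:nu}
Let $P$ be the polygon of a toric model of a pair $(Y,D)$ of type $\ell$, and let $m_j$ correspond to $D_j$. Then
\[
\nu(m_j)=\#\{E\in\Pic(Y)\mid E^2=-1,\ E\cdot D_i=\delta_{ij}\text{ for all }i\}.
\]
The right-hand side is unchanged by corner blow-ups, and is finite if $\BB\neq\emptyset$.
\end{lemma}

\begin{proof}
The classes orthogonal to the exceptional curve of a corner blow-up are exactly the pull-backs. Hence the count is unchanged by corner blow-ups, and we may assume that $Y=\widetilde Y$. Let $\pi\colon Y\to\overline Y$ be the toric model, and let $E_1,\ldots,E_n$ be the total transforms of its exceptional curves, numbered like the $u_\alpha$. Write $E=\pi^*\gamma+\sum x_\alpha E_\alpha$.

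The numbers $y_i:=\gamma\cdot\overline D_i$ identify $\Pic(\overline Y)$ with the lattice of integer vectors satisfying $\sum y_im_i=0$. Ordering the rays anticlockwise from $m_j$, we have
\[
\gamma^2=\sum_{i<i'}y_iy_{i'}\det(m_i,m_{i'}).
\]
For ample $\gamma$ this is the formula for the normalised area of its polygon, and it follows in general because both sides are quadratic forms. The conditions $E\cdot D_i=\delta_{ij}$ read $y_i=\delta_{ij}-\sum_{u_\alpha=m_i}x_\alpha$. So $x$ determines $\gamma$, and $\gamma$ exists if and only if $\sum x_\alpha u_\alpha=m_j$. The terms in $\gamma^2$ coming from $\delta_{ij}$ then add up to $\det(m_j,-m_j)=0$. Thus $-E^2=\sum x_\alpha^2-\gamma^2$ is the quadratic form in~\eqref{eq:nu}.

Finally, $H:=\sum\ell_iD_i$ satisfies $H\cdot D_i=\rho_i$. If $\BB\neq\emptyset$ then $H^2>0$, and by the Hodge index theorem only finitely many classes have $E\cdot H=\ell_j$ and $E^2=-1$.
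\end{proof}

\begin{prop}\label{prop:invariance}
If $Q$ is a mutation of $P$ then $\RSC(P)=\RSC(Q)$.
\end{prop}

\begin{proof}
We may assume that the mutation is given by~\eqref{eq:mutation}, with $b_i-a_i\geq1$. Realise this presentation of $P$ by a toric model. An elementary transformation at a centre on $\overline D_i$ gives a toric model of the same pair, with the same heights, whose polygon is $Q$. Now apply Lemma~\ref{lem:nu}.
\end{proof}

\subsection{Cores and triangulations}
Throughout this subsection $\ell$ is a reduced height cycle other than $(1,\ldots,1)$.

\begin{notation}\label{not:core}
Start with the cycle $c:=(b_i)$. While $c$ has length at least three and no entry $0$, delete an entry $1$ and lower both its neighbours by one. We call any final cycle $c$ a \emph{core} of $\ell$. Its entries are non-negative, and are indexed by some of the entries of $\ell$.
\end{notation}

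\begin{lemma}\label{lem:core}
The required entry $1$ always exists. A core either has length at least three and contains $0$, or is one of $(0,z)$ with $z\geq0$ and $(1,z)$ with $z\in\{1,2,3\}$.
\end{lemma}

\begin{proof}
At each stage set $\varepsilon_i:=\ell_{i-1}+\ell_{i+1}-c_i\ell_i$, using the current neighbours. Initially $\varepsilon_i=\rho_i$. Deleting the $i$-th entry adds $\varepsilon_i$ to $\varepsilon_{i-1}$ and to $\varepsilon_{i+1}$. So the $\varepsilon_i$ remain non-negative and not all zero. Since $\sum(2-c_i)\ell_i=\sum\varepsilon_i>0$, some $c_i$ is at most $1$. In length two we have $c_1\ell_1\leq2\ell_2$ and $c_2\ell_2\leq2\ell_1$, with at least one inequality strict, and so $c_1c_2<4$.
\end{proof}

Fix a core $c$. Given a pair $(Y,D)$ of type $\ell$, the deletions contract boundary $(-1)$-curves and produce a pair $(Z,C)$ with $C_i^2=-c_i$. Conversely, the reverse corner blow-ups turn any such $(Z,C)$ into a pair of type $\ell$. We regard the nodes of $C$ as labelled, as well as its components; this matters in length two. We now put $(Z,C)$ in a normal form. A similar division into cases appears in~\cite{Man19}, and rulings are used in a similar way for symplectic fillings in~\cite{GL16}.

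\begin{lemma}\label{lem:short}
Suppose that $c$ has length two. There is a pair $(Z_0,C_0)$, depending only on $c$, such that every pair $(Z,C)$ with cycle $c$ is obtained from $(Z_0,C_0)$ by interior blow-ups, compatibly with the labels. At least one such $(Z,C)$ exists.
\end{lemma}

\begin{proof}
A $(-1)$-curve not contained in an anticanonical curve meets it with intersection number one. Contracting it is therefore an interior blow-down.

Let $c=(0,z)$. Then $C_1$ is a fibre of a ruling of $Z$ and $C_2$ is a bisection. The Picard rank is $10-C^2=6+z$. Contract $(-1)$-curves in fibres until the rank is three. One reducible fibre remains, and contracting one or other of its components gives $\F_e$ or $\F_{e+1}$, for some $e\geq0$. The negative section of $\F_{e+1}$ is not in the boundary and meets $C_1$, so its anticanonical degree $1-e$ is at least $1$. Thus $e=0$. Contracting this section gives $\Proj^2$ with a line and a conic meeting transversally. This pair is unique, and it has an automorphism exchanging the two nodes. Take it to be $(Z_0,C_0)$.

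Let $c=(1,z)$. Contracting $C_1$ gives a surface with an irreducible nodal anticanonical curve of self-intersection $4-z\in\{1,2,3\}$. This is a weak del Pezzo surface of degree at most three, so it has a birational morphism to $\Proj^2$. That morphism is a composition of blow-ups at smooth points of a nodal cubic and its strict transforms. The nodal cubic is projectively unique, and a projective automorphism exchanges its branches at the node. Take $(Z_0,C_0)$ to be the blow-up of the node.

The boundary self-intersections of $(Z_0,C_0)$ are $(1,4)$ and $(-1,5)$ respectively, so suitable interior blow-ups give the cycle $c$.
\end{proof}

\begin{notation}\label{not:triangulation}
Let $c=(0,x,c_1,\ldots,c_q,y)$ be a cycle of non-negative integers with $q\geq1$, and set $c_0:=x+y$. Consider a convex polygon with vertices labelled $0,1,\ldots,q$ in order. For a triangulation by diagonals, let $k_i$ be the number of triangles at vertex $i$. The vector $k=(k_0,\ldots,k_q)$ determines the triangulation, as one sees by repeatedly cutting off a vertex with $k_i=1$, and $\sum k_i=3(q-1)$. When $q=1$ we allow the single triangulation $k=(0,0)$. A triangulation is \emph{admissible} if $k_i\leq c_i$ for $0\leq i\leq q$.
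\end{notation}

The link between triangulations and chains of rational curves is familiar from the work of Christophersen and Stevens on cyclic quotient singularities~\cite{Chr91,Ste91}.

\begin{lemma}\label{lem:long}
Let $c$ be as in Notation~\ref{not:triangulation}.
\begin{enumerate}
\item For every admissible triangulation $k$, the cycle
\begin{equation}\label{eq:normal}
(0,\,x,\,k_1,\ldots,k_q,\,k_0-x)
\end{equation}
is toric, and interior blow-ups of its toric pair give a pair with cycle $c$.
\item Every pair $(Z,C)$ with cycle $c$ arises in this way.
\item If $(Z,C)$ arises from $k$ and $1\leq j\leq q$, then exactly $c_j-k_j$ classes $E$ satisfy $E^2=-1$ and $E\cdot C_j=1$ and are orthogonal to all the other components of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote the boundary components by $F,S,C_1,\ldots,C_q,S'$.

(1) For any $x'\in\Z$, the cycle $(0,x',0,-x')$ is that of a Hirzebruch surface. Perform corner blow-ups away from $F$, recording $k_0:=-S^2-S'^2$ and $k_i:=-C_i^2$ at each stage. The nodes not on $F$ correspond to the sides of the polygon, and blowing one up changes $k$ exactly as gluing a triangle to that side does. Every triangulation is built in this way, since for $q\geq2$ there is a vertex $i\neq0$ with $k_i=1$. The toric cycles obtained are thus precisely
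\begin{equation}\label{eq:general}
(0,\,x',\,k_1,\ldots,k_q,\,k_0-x'),
\end{equation}
with $k$ any triangulation and $x'$ any integer. If $k$ is admissible then each entry of~\eqref{eq:normal} is at most the corresponding entry of $c$. This proves (1).

(2) The curve $F$ is a fibre of a ruling of $Z$, with sections $S$ and $S'$. The chain $C_1+\cdots+C_q$ is connected and disjoint from $F$, so it lies in a single fibre $\Phi$. A component $G\not\subset C$ of a reducible fibre satisfies $G^2<0$ and $G\cdot C=G^2+2\geq0$. It is therefore a $(-1)$-curve, or a $(-2)$-curve disjoint from $C$. Contract $(-1)$-curves of this kind until none remain.

Now every non-boundary component of a reducible fibre is disjoint from the boundary. Since $\Phi$ is connected, it is supported on the chain. Since every fibre meets $S$, all the other fibres are irreducible. Contracting $(-1)$-curves in $\Phi$ leads to a Hirzebruch surface whose boundary consists of two fibres and two disjoint sections, and this is a toric pair. So $(Z,C)$ is obtained by interior blow-ups from a toric pair with cycle~\eqref{eq:general}. Comparing self-intersections gives $k_i\leq c_i$ for $i\geq1$, together with $x'\leq x$ and $k_0-x'\leq y$. Hence $k$ is admissible. The rays of $S$ and $S'$ are opposite, and $x-x'$ elementary transformations at centres on $S$ change the cycle to~\eqref{eq:normal}.

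(3) The surface $Z$ is obtained from a Hirzebruch surface by corner blow-ups followed by interior blow-ups, all away from $F$. Let $e_1,e_2,\ldots$ be the total transforms of the exceptional curves. They are pairwise orthogonal, have square $-1$, and together with $F$ they form a basis of $F^\perp$. A class $E$ as in the statement is therefore $\pm e_\alpha+hF$ for some $\alpha$ and some $h\in\Z$.

If $e_\alpha$ comes from a corner blow-up, then it has intersection $-1$ with the component it creates and $+1$ with each of the two components through the node. At least two of these three lie in the chain, so this case is excluded. Thus $e_\alpha$ comes from an interior blow-up on $C_j$, and the sign is $+$. The condition $E\cdot S=0$ gives $h=0$. Conversely, each of the $c_j-k_j$ interior blow-ups on $C_j$ gives such a class.
\end{proof}

\subsection{The classification}
A \emph{decoration} of a reduced height cycle $\ell$ is a vector $(\nu_i)$, indexed by the entries of $\ell$, such that the list of pairs $(\ell_i,\nu_i)$ is the refined singularity content of some Fano polygon. The group $\mathrm{Aut}(\ell)$ of rotations and reversals preserving $\ell$ permutes the decorations.

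\begin{thm}\label{thm:classification}
Let $\ell\neq(1,\ldots,1)$ be a reduced height cycle, and let $c$ be a core of $\ell$.
\begin{enumerate}
\item If $c$ has length at most four, then $\ell$ has exactly one decoration.
\item Otherwise write $c=(0,x,c_1,\ldots,c_q,y)$. The decorations of $\ell$ are in bijection with the admissible triangulations $k$. The decoration corresponding to $k$ takes the value $c_j-k_j$ at the entry indexing $c_j$, for $1\leq j\leq q$.
\end{enumerate}
In both cases, Fano polygons giving the same decoration are mutation-equivalent. The mutation classes of Fano polygons with height cycle $\ell$ are therefore in bijection with the $\mathrm{Aut}(\ell)$-orbits of decorations.
\end{thm}

\begin{proof}
We construct a preferred toric model for each pair $(Y,D)$ of type $\ell$. Let $(Z,C)$ be its contraction to the core. If $c$ has length two, fix a toric model of the pair $(Z_0,C_0)$ of Lemma~\ref{lem:short}. Corner and interior blow-ups commute, so this induces a toric model of $(Z,C)$. If $c$ has length at least four, use the model given by Lemma~\ref{lem:long}. If $c=(0,x,y)$, first blow up the node opposite the $0$-curve to obtain $(0,x+1,1,y+1)$, and then use Lemma~\ref{lem:long}. In each case, a fixed sequence of refinements makes this a toric model of $(Y,D)$.

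Consider the presentation given by the preferred model, with its labelling by the entries of $\ell$. In case (1) it is the same for all pairs of type $\ell$, because for $q=1$ there is exactly one triangulation, and it is admissible. In case (2) it depends only on an admissible triangulation $k$. By the existence statements in Lemmas~\ref{lem:short} and~\ref{lem:long}, all these presentations occur. Call their polygons \emph{standard}.

Let $P$ be a Fano polygon, together with an identification of its height cycle with $\ell$. Then $P$ is the polygon of a toric model of a generic pair of type $\ell$. By Theorem~\ref{thm:HK}, $P$ is mutation-equivalent to the standard polygon of that pair. By Lemma~\ref{lem:nu} the two polygons give the same decoration. In case (2), Lemmas~\ref{lem:nu} and~\ref{lem:long}(3) show that this decoration takes the values $c_j-k_j$. These determine $k_1,\ldots,k_q$, and then $k_0$ since $\sum k_i=3(q-1)$. Hence the decoration determines the standard polygon. This proves everything except the last sentence, which now follows from Proposition~\ref{prop:invariance}.
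\end{proof}

\begin{remark}
In case (2) the standard polygon is explicit. Start from~\eqref{eq:normal} and undo the deletions of Notation~\ref{not:core}, each time inserting a $1$ and raising its neighbours by one. The result is a toric cycle indexed by the entries of $\ell$, and the polygon is~\eqref{eq:polygon}.
\end{remark}

\begin{thm}\label{thm:complete}
Two Fano polygons $P$ and $Q$ are mutation-equivalent if and only if $\RSC(P)=\RSC(Q)$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:invariance}. The other is contained in Theorem~\ref{thm:classification}, unless the height cycle is $(1,\ldots,1)$. In that case $\BB=\emptyset$, and the length of the cycle is the degree of $X_P$. By~\cite[Theorem~1.2]{KNP17} there are ten mutation classes with empty basket, corresponding under smoothing to the ten families of smooth del Pezzo surfaces. The degree separates all of them except the classes of $\Proj^1\times\Proj^1$ and $\F_1$.

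For these two polygons the vectors $m_i$ are the eight lattice points on the boundary of the dual polygon. For $\Proj^1\times\Proj^1$ the $u_\alpha$ are $(\pm1,\pm1)$. They span a sublattice of index two, so $\nu$ vanishes at every second $m_i$. For $\F_1$, with polygon $\conv\{(1,0),(1,1),(0,1),(-1,-1)\}$, the consecutive vectors $(-1,0)$ and $(0,-1)$ are both among the $u_\alpha$, so $\nu$ is non-zero at both. Hence $\RSC$ separates these classes too.
\end{proof}

\section{Mutation classes with given singularity content}
It remains to find the height cycles with a given singularity content $(n,\BB)$. We assume that $\BB=\{\sigma_1,\ldots,\sigma_t\}$ with $t\geq1$, and index its elements by $\Z/t$.

\begin{notation}
Let $\sigma=\frac1r(1,p)$ be a residue, and let $pp'\equiv1\pmod r$ with $0<p,p'<r$. The end curves of the minimal resolution of $\sigma$ have log discrepancies $(1+p)/r$ and $(1+p')/r$. An \emph{orientation} of $\sigma$ labels these two numbers $\theta^-$ and $\theta^+$. Going round a polygon in the direction of increasing $i$ orients each residue, with $\theta^-$ belonging to the end met first. This gives the directed singularity content of~\cite{Hal24}.

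Let $\ell_i$ and $\ell_j$, with $i<j$, be the consecutive residual entries of a height cycle which correspond to $\sigma_s$ and $\sigma_{s+1}$. The \emph{gap} between them is
\[
\lambda_s:=\sum_{h=i}^{j-1}\frac1{\ell_h\ell_{h+1}}.
\]
Gaps are unchanged by insertion. For the height cycle of $P$ their sum is $K_{X_P}^2$.
\end{notation}

\begin{lemma}\label{lem:gaps}
Fix oriented residues $\sigma_1,\ldots,\sigma_t$. Taking gaps is a bijection from the reduced height cycles with these residues to the vectors $\lambda\in\Q_{>0}^t$ with $\lambda_s\equiv\theta_s^++\theta_{s+1}^-\pmod\Z$. The entries of the cycle from $\sigma_s$ to $\sigma_{s+1}$ are the first coordinates of the ray generators of the minimal regular subdivision of
\begin{equation}\label{eq:gapcone}
\cone\{(1,-\theta_s^+),\,(1,\lambda_s-\theta_s^+)\}\subset\Q^2.
\end{equation}
\end{lemma}

\begin{proof}
Consider the residue $\cone\{(\ell_{i-1},\ell_i),(\ell_{i-1}-\rho_i,\ell_i)\}$. The generator $(z',z)$ of its first exceptional ray satisfies $z\ell_{i-1}-z'\ell_i=1$ and $0<z\leq\ell_i$, and has log discrepancy $z/\ell_i$. Arguing in the same way at the other end, we obtain
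\begin{equation}\label{eq:theta}
\theta^\pm=z^\pm/\ell_i,\qquad\text{where }0<z^\pm<\ell_i\text{ and }z^\pm\ell_{i\pm1}\equiv1\pmod{\ell_i}.
\end{equation}
Every residue can be written in the form just considered. So the oriented residue, the pair $(\theta^-,\theta^+)$, and the data of $\ell_i$ with $\ell_{i\pm1}$ modulo $\ell_i$ all determine one another.

Let $\ell_i$ and $\ell_j$ be consecutive residual entries of a reduced height cycle. For $i<h<j$ we have $\rho_h=0$, and hence $b_h\geq2$. By~\eqref{eq:theta} there are lattice vectors $g_i=(\ell_i,-\ell_i\theta_s^+)$ and $g_{i+1}=(\ell_{i+1},*)$ with $\det(g_i,g_{i+1})=1$. Define $g_{h+1}:=b_hg_h-g_{h-1}$ for $i<h<j$. Then $g_h$ has first coordinate $\ell_h>0$ and $\det(g_h,g_{h+1})=1$, so the slope increases by $1/(\ell_h\ell_{h+1})$ at each step. Since $b_h\geq2$, the $g_h$ give the minimal regular subdivision of~\eqref{eq:gapcone}. The equation $\det(g_{j-1},g_j)=1$ and~\eqref{eq:theta} show that the last slope is congruent to $\theta_{s+1}^-$. This gives the congruence for $\lambda_s$, and injectivity.

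Conversely, given $\lambda$, join the sequences obtained from the cones~\eqref{eq:gapcone}, identifying the last entry of each with the first entry of the next. These entries agree because $\theta_s^-$ and $\theta_s^+$ have the same denominator. The determinant equations show that the result is a height cycle, and that~\eqref{eq:theta} holds at the joins, so the residues there are the $\sigma_s$. All other entries have $\rho_h=0$ and $b_h\geq2$. Thus the cycle is reduced, and its gaps are the $\lambda_s$.
\end{proof}

Write $\ell(\lambda)$ for the cycle with gaps $\lambda$. By~\cite[Proposition~3.3]{AK14}, a polygon with singularity content $(n,\BB)$ has degree
\[
\kappa:=12-n-\sum_{\sigma\in\BB}A(\sigma),
\]
where $A(\sigma)$ is an explicit rational number depending only on $\sigma$. Let $\lambda_s^0\in(0,1]$ be congruent to $\theta_s^++\theta_{s+1}^-$ modulo $\Z$, and set $e:=\kappa-\sum\lambda_s^0$.

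\begin{thm}\label{thm:gaps}
Suppose that a Fano polygon has singularity content $(n,\BB)$, with given orientations of the residues. Then $e\in\Z_{\geq0}$, and its vector of gaps $\lambda$ satisfies one of the following:
\begin{enumerate}
\item $\lambda$ is obtained from $\lambda^0$ by adding $e$ to a single coordinate;
\item $\BB=\{\frac1{r_1}(1,1),\frac1{r_2}(1,1)\}$ and $\lambda_1=\lambda_2=2/r_1+2/r_2=\kappa/2$.
\end{enumerate}
In particular, up to rotation and reversal, there are at most $|\BB|$ possibilities for its height cycle.
\end{thm}

\begin{proof}
The differences $\lambda_s-\lambda_s^0$ are non-negative integers with sum $e$. So (1) holds unless two gaps exceed $1$. We show that in that case (2) holds.

Subdivide the spanning fan of the polygon $P$ so as to split off the residue of each edge, and then resolve the residues minimally. This gives a toric morphism $\pi\colon X'\to X_P$, whose first step is crepant. Let $\Gamma_s$ be the sum of the toric divisors on $X'$ whose rays lie between the cones $\sigma_s$ and $\sigma_{s+1}$, including the bounding rays. The $\Gamma_s$ are pairwise disjoint.

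The number $-\pi^*K_{X_P}\cdot\Gamma_s$ is the total lattice length of the edges of the dual polygon corresponding to the vertices of $P$ in this range. These edges are at height one, so the area calculation in Corollary~\ref{cor:content} shows that this length is $\lambda_s$. The divisor $\Gamma_s$ meets the rest of the toric boundary transversally at two smooth points of $X'$. These lie on exceptional curves with log discrepancies $\theta_s^+$ and $\theta_{s+1}^-$. Therefore
\[
\Gamma_s^2+2=-K_{X'}\cdot\Gamma_s=\lambda_s+(1-\theta_s^+)+(1-\theta_{s+1}^-).
\]
Thus $\Gamma_s^2=\lambda_s-\theta_s^+-\theta_{s+1}^-$, which is an integer by Lemma~\ref{lem:gaps}. If $\lambda_s>1$ then $\Gamma_s^2>-1$, and so $\Gamma_s^2\geq0$.

Suppose that $\lambda_s,\lambda_{s'}>1$ with $s\neq s'$. By the Hodge index theorem, $\Gamma_s$ and $\Gamma_{s'}$ have square zero and are numerically proportional. So both exceptional curves meeting $\Gamma_s$ also meet $\Gamma_{s'}$. This forces $t=2$, with each residue resolved by a single curve. Hence $\sigma_s=\frac1{r_s}(1,1)$ and $\theta_s^\pm=2/r_s$, and the equations $\Gamma_1^2=\Gamma_2^2=0$ give (2). For such a basket the two cycles in (1) are reverses of each other, so the bound $|\BB|$ still holds.
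\end{proof}

\begin{cor}\label{cor:occurs}
Let $n\in\Z$ and let $\BB$ be a non-empty cyclic list of residues. Form the cycles $\ell(\lambda)$, for all orientations of $\BB$ with $e\in\Z_{\geq0}$ and all $\lambda$ as in Theorem~\ref{thm:gaps}. Then $(n,\BB)$ is the singularity content of a Fano polygon if and only if one of these cycles has a core which is of length at most four or has an admissible triangulation. The mutation classes with this content are exactly those which Theorem~\ref{thm:classification} attaches to these cycles.
\end{cor}

\begin{proof}
A polygon with height cycle $\ell(\lambda)$ has basket $\BB$ and degree $\kappa$, so its singularity content is $(n,\BB)$ by the degree formula. Now combine Theorems~\ref{thm:classification} and~\ref{thm:gaps}.
\end{proof}

When $|\BB|=1$ the two orientations give reverse cycles, so the singularity content determines the height cycle.

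\begin{example}
Let $\BB=\{\frac13(1,1)\}$, so that $\theta^\pm=\frac23$ and $\kappa=\frac13+e$. The height cycle is $(3,2)$ if $e=0$. Otherwise it is $(3,2,1,\ldots,1,2)$, with $e$ entries equal to $1$. For $e\leq3$ there is a core of length at most four, and so exactly one class. For $e\geq4$ a core is $(0,3,2,\ldots,2)$, with $q=e-2$, $c_0=5$, and $c_1=\cdots=c_q=2$. In an admissible triangulation each vertex other than $0$ lies on at most one diagonal. So either all diagonals pass through $0$, which requires $e-3\leq5$, or the polygon is a square with its other diagonal. For the square the decorations take the values $(1,0,1)$ and $(0,1,0)$, and reversal does not exchange them. We obtain one class for each $0\leq e\leq8$, together with a second class in degree $16/3$. This agrees with~\cite{KNP17}.
\end{example}

\begin{example}
Let $q\geq2$. Set $\ell_0=1$, $\ell_1=q+1$, and $\ell_{i+1}=(q+1)\ell_i-\ell_{i-1}$. The cycle $(\ell_{q+2},\ell_0,\ell_1,\ldots,\ell_{q+1})$ is a reduced height cycle whose only residual entry is $\ell_{q+2}$. Its entries are distinct, so it has no symmetry. Its core is $(0,\ell_{q+2}+q+1,q+1,\ldots,q+1)$, for which every triangulation is admissible. Thus there is a singularity content with a single residue which is shared by exactly $\frac1q\binom{2q-2}{q-1}$ mutation classes.
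\end{example}

\subsection{Singularity content and the cluster algebra}
The quiver of $P$ has vertices $1,\ldots,n$, with $\max\{\det(u_\alpha,u_\beta),0\}$ arrows from $\alpha$ to $\beta$. The cluster algebra of $P$ is the cluster algebra of this quiver~\cite[\S1.2]{KNP17}.

\begin{prop}\label{prop:KNP}
For every $t\geq4$ there are $t$ Fano polygons with the same directed singularity content $(2,\BB)$, where $|\BB|=t$, and the same quiver, whose height cycles are pairwise distinct. In particular no two are mutation-equivalent, and the bound in Theorem~\ref{thm:gaps} is attained.
\end{prop}

\begin{proof}
Let $p$ be a large prime and set $v_i:=(i,p-i^2)$ for $1\leq i\leq t$. The points $v_1,\ldots,v_t,-v_1,\ldots,-v_t$ are the vertices, in order, of a centrally symmetric Fano polygon $Q$. The edge from $v_i$ to $v_{i+1}$ has length $1$ and height $p+i(i+1)$. The edge from $v_t$ to $-v_1$ has length $w$ dividing $t+1$, and height $(t-1)(p+t)/w$. Since $t\geq4$ we have $w\neq t-1$. For large $p$ these $t$ heights are therefore distinct, and each exceeds the length of its edge.

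Fix $j$, and choose oriented coordinates in which $v_j=(1,0)$. By symmetry $Q$ lies in a strip $|\xi-\tau\eta|\leq1$ of the $(\xi,\eta)$-plane, and meets the boundary of the strip only at $\pm v_j$. Choose $z\in\Z$ such that $(z,-1)$ is interior to the strip. Then
\[
P_j:=\bigl(Q\cap\{\eta\geq0\}\bigr)\cup\conv\{(1,0),(-1,0),(z,-1)\}
\]
is convex, and is a Fano polygon. Its edges are $t$ consecutive edges of $Q$ and two edges of length and height $1$. Since $-\mathrm{id}$ preserves orientation, its directed singularity content $(2,\BB)$ does not depend on $j$. The two new edges have inner normals $(-1,1-z)$ and $(1,1+z)$, with determinant $\pm2$. So the quiver consists of two vertices joined by a double arrow, for every $j$.

The cone between these two normals contributes $2$ to the gap containing them. By Theorem~\ref{thm:gaps} this is the only gap of $P_j$ which exceeds $1$. The residual entries at its ends are the heights of the two edges of $Q$ at $v_j$, and this unordered pair determines $j$. Hence the height cycles of the $P_j$ are pairwise distinct.
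\end{proof}

\begin{thebibliography}{ACGK12}
\bibitem[ACGK12]{ACGK12} M.~Akhtar, T.~Coates, S.~Galkin, and A.~M.~Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), 094.
\bibitem[AK14]{AK14} M.~E.~Akhtar and A.~M.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.
\bibitem[Bou26]{Bou26} P.~Bousseau, \emph{Geometric helices on del Pezzo surfaces from tilting}, arXiv:2603.22065.
\bibitem[Cav18]{Cav18} D.~Cavey, \emph{Restrictions on the singularity content of a Fano polygon}, arXiv:1808.06476.
\bibitem[CK17]{CK17} D.~Cavey and E.~Kutas, \emph{Classification of minimal polygons with specified singularity content}, arXiv:1703.05266.
\bibitem[Chr91]{Chr91} J.~A.~Christophersen, \emph{On the components and discriminant of the versal base space of cyclic quotient singularities}, Lecture Notes in Math., vol.~1462, Springer, 1991, pp.~81--92.
\bibitem[Cor23]{Cor23} A.~Corti, \emph{Cluster varieties and toric specializations of Fano varieties}, arXiv:2304.04141.
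\bibitem[Ful93]{Ful93} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.
\bibitem[GL16]{GL16} M.~Golla and P.~Lisca, \emph{On Stein fillings of contact torus bundles}, Bull. Lond. Math. Soc. \textbf{48} (2016), 19--37.
\bibitem[GHK15a]{GHK15a} M.~Gross, P.~Hacking, and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015), 65--168.
\bibitem[GHK15b]{GHK15b} M.~Gross, P.~Hacking, and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291.
\bibitem[HK22]{HK22} P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for log Calabi--Yau surfaces}, with an appendix by W.~Lutz, Geom. Topol. \textbf{26} (2022); arXiv:2005.05010.
\bibitem[Hal24]{Hal24} T.~Hall, \emph{On the uniqueness of K\"ahler--Einstein polygons in mutation-equivalence classes}, arXiv:2402.02832.
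\bibitem[KNP17]{KNP17} A.~Kasprzyk, B.~Nill, and T.~Prince, \emph{Minimality and mutation-equivalence of polygons}, Forum Math. Sigma \textbf{5} (2017), e18. Numbering follows arXiv:1501.05335.
\bibitem[Lut24]{Lut24} W.~Lutz, \emph{Mirrors to del Pezzo surfaces and the classification of $T$-polygons}, SIGMA \textbf{20} (2024), 095.
\bibitem[Man19]{Man19} T.~Mandel, \emph{Classification of rank 2 cluster varieties}, SIGMA \textbf{15} (2019); arXiv:1407.6241.
\bibitem[Ste91]{Ste91} J.~Stevens, \emph{On the versal deformation of cyclic quotient singularities}, Lecture Notes in Math., vol.~1462, Springer, 1991, pp.~302--319.
\end{thebibliography}
\end{document}
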